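\documentclass[a4paper,11pt]{article}
\usepackage[margin=27mm]{geometry}
\usepackage{amsmath,amssymb,amsthm,enumerate}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{assumption}[theorem]{Assumption}
\newtheorem{notation}[theorem]{Notation}
\newtheorem{remark}[theorem]{Remark}
\newtheorem{example}[theorem]{Example}
\newtheorem{examples}[theorem]{Examples}
\numberwithin{equation}{section}

\newcommand{\C}{\mathcal C}
\newcommand{\inl}{\mathsf{inl}}
\newcommand{\inr}{\mathsf{inr}}
\newcommand{\id}{\mathsf{id}}
\newcommand{\Id}{\mathsf{Id}}
\newcommand{\Par}{\mathsf{Par}}
\newcommand{\Stoch}{\mathsf{Stoch}}
\newcommand{\vN}{\mathsf{vN}^{\mathrm{op}}}
\newcommand{\Rel}{\mathsf{Rel}}
\newcommand{\Sup}{\mathsf{Sup}}
\newcommand{\tr}{{\restriction}}

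\title{On Corecursive Algebras beyond Hyper-Extensive Categories}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Let $H$ be an endofunctor preserving countable coproducts. Over a hyper-extensive category, Ad\'amek and Milius showed that corecursive $H$-algebras are completely iterative, and that the free ones are coproducts of free algebras with the terminal coalgebra. They asked whether more general base categories will do. We consider categories \emph{with remainders}, which include all extensive ones, and determine exactly when both results hold on all slices: countable coproducts must be limits of their finite parts. The results thus extend to Markov kernels and quantum channels. An extensive category with countable coproducts and a terminal object satisfies them iff it is hyper-extensive, so they fail in some extensive locally presentable categories. Under a completeness condition, $H$ need only preserve binary coproducts.
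\end{abstract}

\noindent\textbf{Keywords:} corecursive algebra, completely iterative algebra, terminal coalgebra, extensive category, Markov kernel

\section{Introduction}

A recursive specification defines something only if it has a unique solution. The algebraic study of this requirement goes back to Elgot's iterative theories~\cite{elgot} and the iterative algebras of Nelson~\cite{nelson} and Tiuryn~\cite{tiuryn}. For algebras of an endofunctor $H$ it comes in two strengths. In a \emph{corecursive} algebra~\cite{cuv}, systems of equations without parameters are uniquely solvable. In a \emph{completely iterative} algebra, or \emph{cia}~\cite{milius}, the systems may also mention elements of the algebra. Ad\'amek and Milius~\cite{am17,am19} call $H$ a \emph{cia functor} if the two notions agree. They proved this for functors preserving countable coproducts on hyper-extensive categories. When the terminal coalgebra $\nu H$ exists, they also obtained the free cia on $Y$ from the free algebra $FY$ as
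\[
  FY+\nu H .
\]
We call this the \emph{coproduct formula}. They left open whether these results hold in more general categories, in particular in all extensive locally presentable ones. We answer both parts of that question.

Our first result concerns categories \emph{with remainders} (Definition~\ref{D:rem}). Extensive categories have remainders, and so do the categories of Markov kernels, quantum channels, relations and modules. In such a category the coproduct formula holds as soon as countable coproducts are \emph{convergent}, which means that a partial morphism into a countable coproduct is the same as a compatible sequence of partial morphisms into its finite parts. Given a terminal object, convergence is also necessary (Theorem~\ref{T:formula}). If convergence holds in the slices too, every functor preserving countable coproducts is a cia functor (Theorem~\ref{T:cia}). This contains the theorem of Ad\'amek and Milius and extends it to probabilistic and quantum systems, whose categories are not extensive. The condition is exact for the validity of both results on all slices (Corollary~\ref{C:slices}), and this equivalence is false without remainders (Example~\ref{E:lattice}).

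For extensive categories with countable coproducts and a terminal object we prove a converse: if both results hold for the identity functor alone, the category is hyper-extensive (Theorem~\ref{T:ext}). In particular they fail for some Grothendieck toposes and finitary varieties.

Finally, we weaken the hypothesis on $H$ to preservation of binary coproducts, provided that chains of partial morphisms have joins and differences exist (Theorem~\ref{T:binary}). This applies to all hyper-extensive locally finitely presentable categories and to quantum channels, but it cannot be extended to all hyper-extensive categories (Example~\ref{E:sheaf}).

Special cases of the formula outside extensive categories are known. Kerstan and K\"onig~\cite{kk} computed the terminal coalgebra of words and streams for Markov kernels, and the lattice version is the coinduction law of Cohen's omega algebra~\cite{cohen}. Our treatment of the summand $FY$ is a variant of the coincidence of initial algebras and terminal coalgebras used in trace semantics~\cite{freyd,hjs}. Goncharov et al.~\cite{gsrj} used hyper-extensivity to obtain joins of chains of partial morphisms.

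\section{Preliminaries}

Throughout, $\C$ is a locally small category with finite coproducts and $H$ is an endofunctor on it. We write $\inl,\inr$ for coproduct injections and $\nabla=[\id,\id]$. Canonical isomorphisms between coproducts, including those expressing that $H$ preserves a coproduct, are suppressed.

\begin{definition}
An \emph{equation morphism} with parameters in $Y$ is a morphism $e\colon X\to Y+HX$. A \emph{$Y$-algebra} is a morphism $\beta=[y,b]\colon Y+HB\to B$. A \emph{solution} of $e$ in it is a morphism $s\colon X\to B$ with
\[
  s=\beta\cdot(Y+Hs)\cdot e .
\]
An algebra $a\colon HA\to A$ is \emph{corecursive}~\cite{cuv} if for each $c\colon X\to HX$ exactly one $s$ satisfies $s=a\cdot Hs\cdot c$. It is a \emph{cia}~\cite{milius} if each $e\colon X\to A+HX$ has exactly one solution in the $A$-algebra $[\id,a]$. If all corecursive algebras are cias, $H$ is a \emph{cia functor}~\cite{am17}.
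\end{definition}

\begin{remark}\label{R:basic}
\begin{enumerate}[(1)]
\item Homomorphisms of $Y$-algebras take solutions to solutions.
\item A terminal coalgebra $\nu H$, with its structure inverted, is a corecursive algebra. It has a unique homomorphism to every corecursive algebra~\cite{cuv}.
\item A free algebra $FY$ is an initial $Y$-algebra, so its structure $Y+HFY\to FY$ is invertible. If countable coproducts exist and $H$ preserves them, then $FY$ is $H^*Y=\coprod_{n<\omega}H^nY$, with the canonical isomorphism as structure.
\item For a $Y$-algebra with invertible structure the following are equivalent: all equation morphisms with parameters in $Y$ have unique solutions in it; it is a terminal coalgebra for $Y+H(-)$; it is a cia; it is a free cia on $Y$. The only nontrivial implication, from the second property to the last, is due to Milius~\cite{milius}.
\item Let $H$ preserve binary coproducts. For a $Y$-algebra $(B,\beta)$ and an algebra $(Z,z)$ we regard $B+Z$ as a $Y$-algebra with structure $\beta+z$. Its underlying $H$-algebra is the coproduct of $B$ and $Z$.
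\end{enumerate}
\end{remark}

\begin{definition}
Let $H$ preserve binary coproducts and have a terminal coalgebra. It \emph{satisfies the coproduct formula} if the $Y$-algebra $FY+\nu H$ is a free cia on $Y$ whenever $FY$ exists.
\end{definition}

A \emph{summand} of $X$ is a coproduct injection into $X$. Recall from~\cite{clw} that $\C$ is \emph{extensive} if binary coproducts are disjoint and universal, i.e., stable under pullback. Summands are then monic and closed under composition, pullback, complement and finite disjoint union.

\begin{definition}[\cite{abmv}]
A category is \emph{hyper-extensive} if it has countable coproducts, these are disjoint and universal, and they are \emph{coherent}: the coproduct of countably many pairwise disjoint summands of an object is again a summand.
\end{definition}

\section{Categories with Remainders}

\begin{definition}\label{D:rem}
Fix $X$ and $Y$, and consider the morphisms $f\colon X\to Y+Z$ with $Z$ arbitrary. Let $\sim$ be the least equivalence such that $f\sim(Y+g)\cdot f$ for all $g\colon Z\to Z'$. Its classes are the \emph{partial morphisms} from $X$ to $Y$. We denote their collection by $\Par(X,Y)$, the class of $f$ by $|f|$, and put $\bot=|\inr|$.

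We say that $\C$ \emph{has remainders} if every partial morphism has a \emph{universal} representative $d\colon X\to Y+P$: each representative $f\colon X\to Y+Z$ equals $(Y+g)\cdot d$ for a unique $g\colon P\to Z$. The object $P$ is the \emph{remainder}.
\end{definition}

\begin{remark}\label{R:rem}
\begin{enumerate}[(1)]
\item If $\C$ has a terminal object, each class has exactly one member $X\to Y+1$, and we identify it with that member. Having remainders then means that all functors $Y+(-)$ are parametric right adjoints~\cite{weber}. The quotients of effectus theory~\cite{cjww} are a closely related notion.
\item $\Par(X,0)$ has one element, with universal representative $\id_X$.
\item Every slice $\C/Z$ inherits remainders. Indeed, a partial morphism there is a morphism $f\colon X\to Y+Z$ over $Z$. Write $f=(Y+g)\cdot d$ with $d$ universal in $\C$. Then $g$ makes $P$ an object, and $d$ a morphism, of $\C/Z$. A representative of $f$ in the slice, with second summand $z'\colon Z'\to Z$, is $(Y+g')\cdot d$ for a unique $g'$. Uniqueness of $g$ gives $z'\cdot g'=g$.
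\end{enumerate}
\end{remark}

\begin{definition}
Let $\C$ have countable coproducts. For a sequence of objects $Y_n$ and $k\le\omega$ put $Y_{<k}=\coprod_{n<k}Y_n$. For $j\le k$, a morphism into $Y_{<k}+Z$ can be read as one into $Y_{<j}+(\coprod_{j\le n<k}Y_n+Z)$. This defines the \emph{truncation} $p\mapsto p\tr j$ from $\Par(X,Y_{<k})$ to $\Par(X,Y_{<j})$. Countable coproducts are called \emph{separated} if all the resulting maps
\[
  \Par(X,Y_{<\omega})\longrightarrow\lim_{k<\omega}\Par(X,Y_{<k})
\]
are injective, and \emph{convergent} if they are bijective. They are \emph{strongly convergent} if they are convergent in $\C$ and in all its slices.
\end{definition}

\begin{remark}\label{R:limit}
Given $f_n\colon Y_n\to Z$, put
\begin{align*}
 c_k&=Y_{<k}+[f_k,\id]\colon\ Y_{<k+1}+Z\to Y_{<k}+Z,\\
 \pi_k&=Y_{<k}+[[f_n]_{n\ge k},\id]\colon\ Y_{<\omega}+Z\to Y_{<k}+Z.
\end{align*}
Truncation in $\C/Z$ is composition with these morphisms, and a cone $(u_k)$ over the chain $(c_k)$ in $\C$ becomes one in $\C/Z$ by means of $u_0$. Hence convergence in $\C/Z$ says that $(\pi_k)$ is always a limit cone in $\C$. The condition is akin to the limit axiom of partially additive categories~\cite{arbib}.
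\end{remark}

\begin{examples}\label{E:main}
\begin{enumerate}[(1)]
\item \emph{Extensive categories have remainders.} A morphism $f\colon X\to Y+Z$ splits as $f'+f''\colon X'+X''\to Y+Z$. Composition with $Y+g$ changes neither $X'$ nor $f'$, and $f=(Y+f'')\cdot(f'+X'')$. So a partial morphism is a morphism $f'\colon X'\to Y$ defined on a summand of $X$. The representative $f'+X''$ is universal because $\inr$ is monic.

An element of $\lim_k\Par(X,Y_{<k})$ consists of pairwise disjoint summands $X_n$ of $X$ and morphisms $y_n\colon X_n\to Y_n$. If countable coproducts are universal, a partial morphism with these truncations can only be $\coprod y_n$, so they are separated. If they are also coherent, $\coprod y_n$ is indeed defined on a summand. Slices of hyper-extensive categories are hyper-extensive. Therefore \emph{in a hyper-extensive category countable coproducts are strongly convergent}.

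\item Let $\Stoch$ be the category of measurable spaces and Markov kernels. Coproducts are disjoint unions, and the one-point space is terminal. It is not extensive: the fair coin $1\to1+1$ does not split its domain.

Partial morphisms are sub-Markov kernels $p$. Put $r(x)=1-p(x)(Y)$, let $P$ be the subspace where $r>0$, and let $d(x)=p(x)+r(x)\delta_x$, the last term being omitted outside $P$. For a representative $f$, the equation $f=(Y+g)\cdot d$ says that $g(x)$ is the restriction of $f(x)$ to $Z$ divided by $r(x)$. Thus $d$ is universal.

A cone over the chain $(c_k)$ consists of sub-Markov kernels $y_n$ from $X$ to $Y_n$ and $z_k$ from $X$ to $Z$, where $z_0$ is Markov and $z_k=f_k\cdot y_k+z_{k+1}$ (sum of measures). A factorization through $(\pi_k)$ must have the components $y_n$ and
\[
  z=z_0-\sum_{n<\omega}f_n\cdot y_n=\lim_k z_k .
\]
The first expression is a signed kernel and the second is nonnegative, so these components do form a Markov kernel, which factorizes the cone. Hence countable coproducts are strongly convergent.

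\item Let $\vN$ be the dual of the category of von Neumann algebras and normal unital completely positive maps, i.e., the category of quantum channels. Coproducts are direct sums, and $\mathbb C$ is terminal. A partial morphism is a normal completely positive map $p\colon Y\to X$ with $r=1-p(1)\ge0$. Its representatives are given by the normal completely positive maps $f\colon Z\to X$ with $f(1)=r$.

Let $\lceil r\rceil$ be the support projection, $P=\lceil r\rceil X\lceil r\rceil$, and $c(x)=\sqrt r\,x\sqrt r$ for $x\in P$. By~\cite[Proposition~6]{ww}, each such $f$ equals $c\circ g$ for a unique normal completely positive contraction $g\colon Z\to P$. Since $c$ is injective, $g$ is unital. So $P$ is the remainder. The computation in~(2), with pointwise ultraweak limits, proves strong convergence.

\item In a category with finite biproducts we have $\Par(X,Y)=\C(X,Y)$, and $\langle p,\id_X\rangle$ is a universal representative of $p$. In the category $\Rel$ of relations and the category $\Sup$ of complete lattices with join-preserving maps, countable coproducts are products, hence convergent. For modules over a nonzero ring they are separated but not convergent.

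\item In a complete lattice, viewed as a category, each $\Par(x,y)$ is a singleton, so countable joins are strongly convergent. The remainder is the least $p$ with $x\le y\vee p$. It always exists iff the lattice is a coframe.
\end{enumerate}
\end{examples}

\begin{notation}
Let $H$ preserve binary coproducts. Fix $e\colon X\to Y+HX$ and a $Y$-algebra $(B,\beta)$. For $f\colon X\to B+Z$ put
\[
 f^+=\bigl(X\xrightarrow{e}Y+HX\xrightarrow{Y+Hf}Y+HB+HZ\xrightarrow{\beta+HZ}B+HZ\bigr).
\]
For every $g\colon Z\to Z'$ we have
\begin{equation}\label{eq:nat}
 \bigl((B+g)\cdot f\bigr)^+=(B+Hg)\cdot f^+ .
\end{equation}
Hence $\Phi|f|=|f^+|$ defines a self-map $\Phi$ of $\Par(X,B)$. Its fixed points are the \emph{partial solutions} of $e$ in $B$.
\end{notation}

\begin{lemma}\label{L:key}
Let $\C$ have remainders, let $H$ preserve binary coproducts, and let $(Z,z)$ be corecursive. Then $f\mapsto|f|$ is a bijection from the solutions of $e$ in $B+Z$ to the partial solutions of $e$ in $B$.
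\end{lemma}

\begin{proof}
A morphism $f$ is a solution iff $f=(B+z)\cdot f^+$, and then $|f|=|f^+|$.

Let $p$ be a partial solution with universal representative $d\colon X\to B+P$. Since $d^+$ also represents $p$, there is a coalgebra $c\colon P\to HP$ with $d^+=(B+c)\cdot d$. The representatives $f\colon X\to B+Z$ of $p$ correspond bijectively to the morphisms $g\colon P\to Z$ via $f=(B+g)\cdot d$. By~\eqref{eq:nat},
\[
 (B+z)\cdot f^+=\bigl(B+(z\cdot Hg\cdot c)\bigr)\cdot d .
\]
So $f$ is a solution iff $g=z\cdot Hg\cdot c$. Exactly one $g$ has this property.
\end{proof}

\section{Free Cias and Convergent Coproducts}

\begin{assumption}\label{A:count}
In this section and the next, $\C$ has countable coproducts and remainders, and $H$ preserves countable coproducts.
\end{assumption}

\begin{lemma}\label{L:partial}
If countable coproducts are separated, every $e\colon X\to Y+HX$ has at most one partial solution in $H^*Y$. If they are convergent, it has exactly one.
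\end{lemma}

\begin{proof}
Put $Y_n=H^nY$, so that $Y+HY_{<k}=Y_{<k+1}$. For finite $k$, the assignment $|f|\mapsto|(Y+Hf)\cdot e|$ defines a map
\[
  \Phi_k\colon\Par(X,Y_{<k})\to\Par(X,Y_{<k+1}).
\]
The same assignment defines $\Phi_\omega=\Phi$ on $\Par(X,H^*Y)$. Since $H$ preserves the regrouping of summands,
\begin{equation}\label{eq:trunc}
 (\Phi_kq)\tr(j+1)=\Phi_j(q\tr j)\qquad(j<k\le\omega).
\end{equation}
Let $p_0$ be the element of $\Par(X,0)$ and put $p_{k+1}=\Phi_kp_k$. Induction using~\eqref{eq:trunc} shows that $p_{k+1}\tr k=p_k$, and that every partial solution $q$ satisfies $q\tr k=p_k$. This proves the first claim. If coproducts are convergent, some $p$ has the truncations $p_k$. By~\eqref{eq:trunc}, $\Phi p$ has the same truncations, so $\Phi p=p$.
\end{proof}

\begin{theorem}\label{T:formula}
\begin{enumerate}[\upshape(1)]
\item If countable coproducts are separated and $\nu H$ exists, then $H^*Y+\nu H$ is the free corecursive algebra on $Y$.
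\item If they are convergent and $\nu H$ exists, then $H$ satisfies the coproduct formula.
\item Conversely, if $\C$ has a terminal object and $\Id$ satisfies the coproduct formula, then countable coproducts are convergent.
\end{enumerate}
\end{theorem}

\begin{proof}
(1) Given $c\colon X\to HX$, take $e=\inr\cdot c\colon X\to Y+HX$. Then $\bot$ is a partial solution in $H^*Y$, since $\inr^+=\inr\cdot c$. By Lemmas~\ref{L:partial} and~\ref{L:key}, $e$ has a unique solution in $H^*Y+\nu H$. So this algebra is corecursive. It is free by Remark~\ref{R:basic}(2), (3) and~(5).

(2) By the same lemmas, every $e\colon X\to Y+HX$ has a unique solution in $H^*Y+\nu H$. Apply Remark~\ref{R:basic}(4).

(3) First consider a constant sequence $Y_n=Y$. By hypothesis, $T=Y_{<\omega}+1$ with the shift $\tau\colon T\to Y+T$ is a terminal coalgebra for $Y+(-)$. Define isomorphisms $\tau_k\colon T\to Y_{<k}+T$ by $\tau_0=\id$ and $\tau_{k+1}=(Y_{<k}+\tau)\cdot\tau_k$. The truncations of $u\colon X\to T$ are the classes $|\tau_k\cdot u|$.

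Let $p_k\in\Par(X,Y_{<k})$ be compatible, with universal representatives $d_k\colon X\to Y_{<k}+X_k$ and $d_0=\id$. As $p_{k+1}\tr k=p_k$, there are morphisms
\[
 e_k\colon X_k\to Y+X_{k+1}\qquad\text{with}\qquad d_{k+1}=(Y_{<k}+e_k)\cdot d_k .
\]
They make $\coprod X_k$ a coalgebra. By terminality there is exactly one sequence $h_k\colon X_k\to T$ with
\begin{equation}\label{eq:h}
 \tau\cdot h_k=(Y+h_{k+1})\cdot e_k\qquad(k<\omega).
\end{equation}
Induction gives $\tau_k\cdot h_0=(Y_{<k}+h_k)\cdot d_k$, so $h_0$ has the truncations $p_k$.

If $u$ also has these truncations, then $\tau_k\cdot u=(Y_{<k}+h'_k)\cdot d_k$ for some $h'_k$, with $h'_0=u$. Computing $\tau_{k+1}\cdot u$ in two ways gives
\[
 \bigl(Y_{<k}+(\tau\cdot h'_k)\bigr)\cdot d_k=\bigl(Y_{<k}+((Y+h'_{k+1})\cdot e_k)\bigr)\cdot d_k .
\]
As $d_k$ is universal, the $h'_k$ satisfy~\eqref{eq:h}. Hence $u=h_0$.

For an arbitrary sequence put $Y=\coprod Y_n$. Let $r_n\colon Y\to Y_n+1$ be $\inl$ on $Y_n$ and $\inr\cdot{!}$ on the other summands. The injections $Y_n\to Y$ and the $r_n$ induce morphisms
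\[
 Y_{<k}+1\longrightarrow\coprod_{n<k}Y+1\longrightarrow Y_{<k}+1\qquad(k\le\omega).
\]
These compose to the identity and commute with truncation. So the cone for $(Y_n)$ is a retract of the limit cone for the constant sequence, and is itself a limit cone.
\end{proof}

\begin{example}
Part~(2) applies to $\Stoch$, $\vN$, $\Rel$, $\Sup$ and all coframes. For a finite alphabet $W$, the functor $W\times(-)$ on $\Stoch$ has the terminal coalgebra $W^\omega$~\cite{kk}. Its free cias are therefore $W^*\times Y+W^\omega$; for $Y=1$ this terminal coalgebra was computed directly in~\cite{kk}. The coalgebra $c$ in the proof of Lemma~\ref{L:key} is here a Doob transform: it is the given process conditioned on never reaching a parameter.
\end{example}

\begin{remark}
Part~(1) covers modules and all extensive categories with universal countable coproducts. For accessible functors on locally presentable categories, under hypotheses on monomorphisms, the corresponding description is due to Ad\'amek, Haddadi and Milius~\cite{ahm}.
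\end{remark}

\begin{example}\label{E:lattice}
Remainders cannot be omitted. Let $L$ be the complete lattice obtained by adding a least element to $\omega^{\mathrm{op}}\times\{0<1\}$. Write $y_n=(n,0)$ and $x_n=(n,1)$. The shift $h(n,i)=(n+1,i)$ extends to a join-preserving map, and
\[
  y_0=y_0\vee h(y_0),\qquad x_0=y_0\vee h(x_0).
\]
Regard $L$ as a category. Countable coproducts are strongly convergent by Example~\ref{E:main}(5). The only $h$-coalgebra is the least element, so all algebras are corecursive, and $h^*y_0\vee\nu h=y_0$. But $y_0$ is not a cia, because $x_0\le y_0\vee h(x_0)$ and $x_0\not\le y_0$. So $h$ is not a cia functor and does not satisfy the coproduct formula.
\end{example}

\section{Corecursive vs.\ Completely Iterative Algebras}

We keep Assumption~\ref{A:count}. No terminal coalgebra is needed in the following theorem.

\begin{theorem}\label{T:cia}
If countable coproducts are strongly convergent, then $H$ is a cia functor.
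\end{theorem}

\begin{proof}
Let $(A,a)$ be corecursive and $e\colon X\to A+HX$. Put $A_n=H^nA$, and define $a^n\colon A_n\to A$ by $a^0=\id$ and $a^{n+1}=a\cdot Ha^n$. We use the morphisms $c_k$ and $\pi_k$ of Remark~\ref{R:limit} for $f_n=a^n$.

(a) Existence. By Lemmas~\ref{L:partial} and~\ref{L:key}, $e$ has a unique solution $w_0$ in $H^*A+A$. Since $\pi_0\colon H^*A+A\to A$ is a homomorphism of $A$-algebras, $\pi_0\cdot w_0$ is a solution in $A$.

(b) Uniqueness. For $u\colon X\to A_{<k}+A$ put
\[
 \Psi u=\bigl(X\xrightarrow{e}A+HX\xrightarrow{A+Hu}A_{<k+1}+HA\xrightarrow{A_{<k+1}+a}A_{<k+1}+A\bigr).
\]
We also use this for $k=\omega$, reading $k+1$ as $\omega$. In that case the fixed points of $\Psi$ are the solutions in $H^*A+A$. From $a\cdot Ha^n=a^{n+1}$ we obtain
\begin{equation}\label{eq:psi}
 \Psi(c_k\cdot u)=c_{k+1}\cdot\Psi u,\qquad\Psi(\pi_k\cdot w)=\pi_{k+1}\cdot\Psi w
\end{equation}
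for all $u\colon X\to A_{<k+1}+A$ and $w\colon X\to H^*A+A$.

Let $s$ be a solution in $A$. Put $u_0=s$ and $u_{k+1}=\Psi u_k$. Then
\[
 c_0\cdot u_1=[\id,a]\cdot(A+Hs)\cdot e=u_0,
\]
and by~\eqref{eq:psi} and induction $c_k\cdot u_{k+1}=u_k$ for all $k$. Convergence in $\C/A$ yields a unique $w$ with $\pi_k\cdot w=u_k$. Now
\[
 \pi_{k+1}\cdot\Psi w=\Psi u_k=u_{k+1}=\pi_{k+1}\cdot w\qquad(k<\omega).
\]
The $\pi_{k+1}$ are jointly monic, so $\Psi w=w$. Thus $w=w_0$ and $s=\pi_0\cdot w_0$.
\end{proof}

By Examples~\ref{E:main}, Theorems~\ref{T:formula}(2) and~\ref{T:cia} contain the results of Ad\'amek and Milius for hyper-extensive categories, and they hold equally for $\Stoch$, $\vN$ and coframes. They are optimal in the following sense.

\begin{corollary}\label{C:slices}
For a category with countable coproducts and remainders the following are equivalent:
\begin{enumerate}[\upshape(1)]
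\item countable coproducts are convergent in every slice;
\item on every slice, each endofunctor preserving countable coproducts is a cia functor, and satisfies the coproduct formula if it has a terminal coalgebra;
\item on every slice, $\Id$ satisfies the coproduct formula.
\end{enumerate}
\end{corollary}

\begin{proof}
Slices have remainders and terminal objects, and a slice of a slice is a slice. So (1)$\Rightarrow$(2) follows from Theorems~\ref{T:formula}(2) and~\ref{T:cia}. The implication (2)$\Rightarrow$(3) is trivial, and (3)$\Rightarrow$(1) is Theorem~\ref{T:formula}(3).
\end{proof}

\begin{example}\label{E:sup}
Convergence in $\C$ alone is not enough for Theorem~\ref{T:cia}. Regard $(L,h)$ from Example~\ref{E:lattice} as an algebra for $\Id$ on $\Sup$. It is corecursive, since $\bigcap_nh^n[L]$ contains only the least element. Consider the equation morphism $2\to L+2\cong L\times2$ on the two-element chain that sends $\top$ to $(y_0,\top)$. Its solutions are the elements $x=y_0\vee h(x)$, and both $x_0$ and $y_0$ qualify. Thus $\Id$ satisfies the coproduct formula on $\Sup$ without being a cia functor.
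\end{example}

\section{Extensive Categories}

For extensive categories the slices can be removed from Corollary~\ref{C:slices}.

\begin{theorem}\label{T:ext}
For an extensive category with countable coproducts and a terminal object the following are equivalent:
\begin{enumerate}[\upshape(1)]
\item it is hyper-extensive;
\item countable coproducts are strongly convergent;
\item each endofunctor preserving countable coproducts is a cia functor, and satisfies the coproduct formula if it has a terminal coalgebra;
\item $\Id$ is a cia functor and satisfies the coproduct formula.
\end{enumerate}
If countable coproducts are universal, either half of \textup{(4)} implies the other.
\end{theorem}

\begin{proof}
We already know (1)$\Rightarrow$(2)$\Rightarrow$(3)$\Rightarrow$(4). Assume~(4). Countable coproducts are disjoint by extensivity, and convergent by Theorem~\ref{T:formula}(3). We use the following consequence:
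\begin{itemize}
\item[$(*)$] if the preimages of all $Y_n$ under a morphism $W\to\coprod Y_n$ are initial, then $W$ is initial.
\end{itemize}
Indeed, as a partial morphism it has the same truncations as $\bot$, so it equals $\bot$.

(a) Let $X_n$ be pairwise disjoint summands of $X$. The identities of the summands $X_{<k}$ are compatible partial morphisms from $X$. So there are a summand $X'$ of $X$ containing all $X_n$ and a morphism $r\colon X'\to\coprod X_n$ that is the identity on $X_n$ and has $r^{-1}(X_n)=X_n$. The canonical morphism $i\colon\coprod X_n\to X'$ satisfies $r\cdot i=\id$. To obtain coherence, we prove that $q=i\cdot r$ is the identity too.

Let $R_k$ be the complement of $X_{<k}$ in $X'$. Thus $R_0=X'$ and $R_k=X_k+R_{k+1}$. Since $r$ maps $R_k$ into $\coprod_{n\ge k}X_n$, the morphism $q$ restricts to
\[
  q_k\colon R_k\to R_k,\qquad\text{and}\qquad q_k=\id_{X_k}+q_{k+1}.
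\]

(b) Put $R=\coprod_kR_k$ and $A=R+1$, with injections $v_k\colon R_k\to A$. Let $a\colon A\to A$ map the summand $R_{k+1}$ to the summand $R_k$ by inclusion, and map $R_0$ and $1$ to $1$. We show that $(A,a)$ is corecursive.

Let $c\colon W\to W$. The morphism $\inr\cdot{!}$ is a solution. Let $s=a\cdot s\cdot c$ be any solution, and put $W'=s^{-1}(R)$. Denote by $j\colon R\to X'$ the copairing of the inclusions, and by $t\colon W'\to X'$ the restriction of $s$ followed by $j$. For every $k$ we have $s=a^k\cdot s\cdot c^k$, where the exponents denote iteration. The preimage of $R$ under $a^k$ is $\coprod_{n\ge k}R_n$, and on that summand $j\cdot a^k$ factorizes through the inclusion $R_k\to X'$. Hence $t$ factorizes through every $R_k$. By $(*)$ applied to $r\cdot t$, the object $W'$ is initial. So $s=\inr\cdot{!}$.

(c) By hypothesis $A$ is a cia. Define $e\colon R\to A+R$ on the summand $R_k=X_k+R_{k+1}$ as follows: on $X_k$ it is the restriction of $v_k$ followed by $\inl$, and on $R_{k+1}$ it is the coproduct injection into $R$ followed by $\inr$. A solution is a sequence $s_k\colon R_k\to A$ such that $s_k$ agrees with $v_k$ on $X_k$ and with $a\cdot s_{k+1}$ on $R_{k+1}$. Both $(v_k)$ and $(v_k\cdot q_k)$ are solutions. Hence $v_0\cdot q=v_0$, and $q=\id$ as $v_0$ is monic.

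(d) For universality, let $f\colon X\to\coprod Y_n$ and $X_n=f^{-1}(Y_n)$. By coherence $X=\coprod X_n+X''$, and $X''$ is initial by $(*)$. This proves~(1).

Finally, suppose that countable coproducts are universal. If $\Id$ satisfies the formula, the morphism $r$ of~(a) exists, and universality gives $X'=\coprod r^{-1}(X_n)=\coprod X_n$. So~(1) holds. If $\Id$ is a cia functor, then $\Id^*Y+1$ is corecursive by Example~\ref{E:main}(1) and Theorem~\ref{T:formula}(1). It is therefore a cia, and the formula follows from Remark~\ref{R:basic}(4).
\end{proof}

\begin{example}
The topos of sheaves on the convergent sequence $\mathbb N\cup\{\infty\}$ is extensive and locally presentable, with universal coproducts. The isolated points are disjoint summands of $1$ whose coproduct is not a summand. So in this topos $\Id$ is not a cia functor and does not satisfy the coproduct formula. The same is true in the variety of J\'onsson--Tarski algebras, whose coproducts are disjoint and universal but not coherent~\cite{abmv}. This answers the question of~\cite{am17} about extensive locally presentable categories in the negative. The failure of the formula reflects the constructive fact that $\mathbb N+1$ exhausts the conatural numbers only under the limited principle of omniscience~\cite{escardo}.
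\end{example}

\section{Functors Preserving Binary Coproducts}

\begin{assumption}
In this section $\C$ has a terminal object and remainders, and $H$ preserves binary coproducts. Partial morphisms are written as $p\colon X\to B+1$ and composed by $q\circ p=[q,\inr]\cdot p$.
\end{assumption}

\begin{definition}
For $p,q\colon X\to B+1$ write $p\le q$ if some $v\colon X\to B+(B+1)$ satisfies $|v|=p$ and $(\nabla+1)\cdot v=q$.
\begin{enumerate}[(1)]
\item $\C$ is \emph{chain-complete} if $\le$ is a partial order with least element $\bot$, all chains have joins, and the maps $(-)\circ p$ preserve these joins.
\item $\C$ \emph{has differences} if for all $s\colon X\to B$ and $p\le\inl\cdot s$ there is a unique $w\colon X\to B+B$ with $|w|=p$ and $\nabla\cdot w=s$.
\end{enumerate}
\end{definition}

\begin{examples}\label{E:complete}
Both conditions hold in the following categories.
\begin{enumerate}[(1)]
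\item Extensive categories in which every object is a coproduct of connected objects (those whose hom-functors preserve coproducts). A partial morphism is defined on a set of components, and $\le$ is extension. Joins and differences are formed componentwise.
\item Sets with countably supported probability kernels. Remainders are as in $\Stoch$, and order, joins and differences are pointwise.
\item $\vN$. Here $p\le q$ says that $q-p$ is completely positive, so differences exist. For this order Cho~\cite{cho} proved that the hom-sets are directed-complete and composition is continuous.
\end{enumerate}
\end{examples}

\begin{theorem}\label{T:binary}
Let $\C$ be chain-complete. If $\nu H$ exists, then $H$ satisfies the coproduct formula. If $\C$ has differences, then $H$ is a cia functor.
\end{theorem}

\begin{proof}
Fix $e\colon X\to Y+HX$ and a $Y$-algebra $\beta=[y,b]$ on $B$. We have $\Phi p=(\beta+{!})\cdot(Y+Hp)\cdot e$. This map is monotone: if $v$ witnesses $p\le q$, then $(\beta+b+{!})\cdot(Y+Hv)\cdot e$ witnesses $\Phi p\le\Phi q$. Put $m_0=\bot$ and $m_{\alpha+1}=\Phi m_\alpha$, and take joins at limit ordinals. This chain stabilizes at the least partial solution $m$.

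(a) Let $B=FY$, so that $\beta$ is invertible. By Lemma~\ref{L:key} and Remark~\ref{R:basic}(4), the formula follows once every partial solution $q$ equals $m$. We adapt an argument of Freyd~\cite{freyd}.

Let $\Phi'$ and $m'_\alpha$ be the operator and the chain belonging to the equation morphism $\beta^{-1}$. The fixed points of $\Phi'$ are the homomorphisms of $Y$-algebras $FY\to FY+1$, and $\inl$ is the only one. So $m'_\alpha=\inl$ for large $\alpha$. For every $f\colon FY\to FY+1$ we have
\[
 (\Phi'f)\circ q=(\Phi'f)\circ(\Phi q)=\Phi(f\circ q),
\]
because both of the last two expressions equal
\[
 \bigl[(\beta+{!})\cdot(Y+Hf),\ \inr\cdot{!}\bigr]\cdot(Y+Hq)\cdot e .
\]
Since $\bot\circ q=\bot$ and $(-)\circ q$ preserves joins, transfinite induction gives $m'_\alpha\circ q=m_\alpha$. Thus $q=\inl\circ q=m$.

(b) Let $(A,a)$ be corecursive, $Y=B=A$ and $\beta=[\id,a]$. By Lemma~\ref{L:key} there is a unique solution $w_0$ in $A+A$ with $|w_0|=m$. As $\nabla$ is a homomorphism of $A$-algebras, $\nabla\cdot w_0$ is a solution in $A$.

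If $s$ is any solution in $A$, then $\inl\cdot s$ is a partial solution, so $m\le\inl\cdot s$. Let $w$ be the unique morphism with $|w|=m$ and $\nabla\cdot w=s$. The morphism $w'=(A+a)\cdot w^+$ satisfies
\[
  |w'|=\Phi m=m,\qquad\nabla\cdot w'=\beta\cdot(A+Hs)\cdot e=s .
\]
Hence $w'=w$. So $w$ is a solution, $w=w_0$, and $s=\nabla\cdot w_0$.
\end{proof}

\begin{corollary}
For an extensive locally finitely presentable category the following are equivalent:
\begin{enumerate}[\upshape(1)]
\item it is hyper-extensive;
\item $\Id$ is a cia functor;
\item each endofunctor preserving binary coproducts is a cia functor, and satisfies the coproduct formula if it has a terminal coalgebra.
\end{enumerate}
\end{corollary}

\begin{proof}
Filtered colimits commute with pullbacks, so countable coproducts are universal. Hence (2)$\Rightarrow$(1) by Theorem~\ref{T:ext}. In a hyper-extensive locally finitely presentable category every object is a coproduct of connected objects~\cite{abmv}. So Theorem~\ref{T:binary} gives (1)$\Rightarrow$(3). The implication (3)$\Rightarrow$(2) is trivial.
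\end{proof}

\begin{remark}\label{R:rel}
$\Rel$ is chain-complete under inclusion, but it does not have differences. Still, the morphisms $w$ in part~(b) are the pairs $\langle m,t\rangle$ with $m\cup t=s$, and they form a complete lattice on which $w\mapsto w'$ is monotone. A fixed point, which exists by Tarski's theorem, serves in the proof. So every functor on $\Rel$ preserving binary coproducts is a cia functor.
\end{remark}

\begin{example}\label{E:sheaf}
Hyper-extensivity alone does not suffice for functors preserving binary coproducts. Let $S=\omega_1\cup\{\infty\}$, where the points of $\omega_1$ are isolated and the neighbourhoods of $\infty$ are cocountable. In $S$, and in every \'etale space over it, countable intersections of open sets are open. Hence countable unions of clopen sets are clopen, and the topos of sheaves on $S$ is hyper-extensive. A sheaf $Z$ consists of stalks $Z_\alpha$ and $Z_\infty$ together with a map
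\[
  Z_\infty\to\operatorname*{colim}_{\gamma<\omega_1}\prod_{\gamma\le\alpha<\omega_1}Z_\alpha .
\]
For $0<\alpha<\omega_1$ choose an ultrafilter $U_\alpha$ on $\alpha$ containing all nonempty final segments. Define
\[
 (HZ)_0=\emptyset,\qquad(HZ)_\alpha=\operatorname*{colim}_{M\in U_\alpha}\prod_{\beta\in M}Z_\beta,\qquad(HZ)_\infty=Z_\infty .
\]
If $z\in Z_\infty$ has the germ $(z_\beta)_{\beta\ge\gamma}$ in $Z$, its germ in $HZ$ has at $\alpha>\gamma$ the class of $(z_\beta)_{\gamma\le\beta<\alpha}$. Ultraproducts preserve binary coproducts, hence so does $H$.

In a coalgebra $W\to HW$ all $W_\alpha$ are empty, by induction on $\alpha$, and then so is $W_\infty$. Thus every algebra is corecursive. Let $O$ and $I$ be the subterminal sheaves given by the open sets $\omega_1$ and $\{0\}$. Since $(HO)_\infty=\emptyset$, there is an algebra $HO\to O$. The equation morphism $1\cong I+H1\to O+H1$ has no solution in it, as there is no morphism $1\to O$. So $H$ is not a cia functor.
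\end{example}

\section{Conclusions and Open Problems}

In a category with countable coproducts, remainders and a terminal object, the coproduct formula holds for all functors that preserve countable coproducts and have a terminal coalgebra iff those coproducts are convergent. The formula and the cia property hold together on all slices iff they are strongly convergent. Among extensive categories this singles out the hyper-extensive ones, even if only the identity functor on the base category is tested. Outside that class it admits Markov kernels and quantum channels.

For non-extensive categories we have not characterized the cia property on the base category alone. Convergence is not sufficient, as $\Sup$ shows. Strong convergence is not necessary: $\Rel$ has the cia property by Remark~\ref{R:rel}, although there the cones $(\pi_k)$ need not be jointly monic (take all $f_n$ to be the identity of a singleton). An exact condition remains open.

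For functors preserving only binary coproducts our conditions are exact among extensive locally finitely presentable categories. We do not know whether chain-completeness is necessary for all Grothendieck toposes.

\end{document}
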